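\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Step}[1]{\smallskip\noindent{\it Step #1.}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\form}[1]{\langle #1\rangle}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\title[Witt's Cancellation Theorem]{Witt's Cancellation Theorem for Non-Unimodular Forms and Henselian Rings}
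\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the commutative rings over which \emph{pairs} of symmetric bilinear forms cancel from orthogonal sums. They are the clean rings in which $2$ is invertible and whose local rings are all henselian. Thus, Witt's Cancellation Theorem characterizes henselian rings among local rings containing $\frac12$.

We also determine the noetherian semilocal rings over which \emph{single} symmetric bilinear forms, unimodular or not, cancel. In the local case, the semiperfectness hypothesis of First's cancellation theorem turns out to be necessary. In the semilocal case it is not, and we obtain new rings with cancellation. On the other hand, cancellation fails already for binary forms over the local ring of a point in the plane.
\end{abstract}

\maketitle

\section{Introduction}

The construction of the Witt ring of a field rests on the following fact.

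\begin{thm}[Witt]
Let $f,g,h$ be symmetric bilinear forms over a field of characteristic not $2$. If $f\perp h\cong g\perp h$, then $f\cong g$.
\end{thm}

Over a field, it makes little difference whether the forms are degenerate. Over a ring, the difference is considerable. Unimodular forms cancel over every commutative semilocal ring containing $\frac12$. Non-unimodular forms and systems of forms, however, behave like unimodular forms over a \emph{noncommutative} ring \cite{BF96,BFM14}, and Keller \cite{Ke88} showed that a noncommutative semilocal ring need not have cancellation.

Positive results have therefore been obtained one class of rings at a time. Building on \cite{QSS79}, Bayer-Fluckiger, First and Moldovan \cite[Th.~5.2]{BFM14} treated systems over complete noetherian semilocal rings. First \cite{Fi15} proved cancellation over semiperfect rings. He deduced that systems cancel over henselian local rings that are noetherian or valuation rings, and that single forms cancel over all valuation rings \cite[Cors.~4.17,~4.18]{Fi15}. Bayer-Fluckiger and First \cite{BF17} added single forms over semilocal principal ideal domains, and over hereditary orders over such domains. When the involution is trivial, all these statements assume that $2$ is invertible.

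\medskip

The purpose of this paper is to replace these sufficient conditions on the base ring by necessary and sufficient ones. Call a commutative ring $R$ \emph{clean} if for every $a\in R$ there is an idempotent $e\in aR$ with $1-e\in(1-a)R$; every local ring is clean. We prove:
\begin{enumerate}
\item[(1)] Pairs of symmetric bilinear forms over a commutative ring $R$ cancel if and only if $2\in R^\times$, $R$ is clean, and $R_\fm$ is henselian for every maximal ideal $\fm$. In this case, all finite systems of bilinear forms cancel (Theorem~\ref{TH:pairs}).
\item[(2)] Symmetric bilinear forms over a noetherian local ring $R$ cancel if and only if $2\in R^\times$ and, for every prime $\fp$, either $R/\fp$ is henselian, or $R/\fp$ is unibranch and $R_\fp$ is a principal ideal ring (Theorem~\ref{TH:single}).
\item[(3)] Symmetric bilinear forms over a connected noetherian semilocal ring cancel if and only if each of its localizations at a maximal ideal is as in (2), and at most one of them is not a discrete valuation ring (Theorem~\ref{TH:single}).
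\end{enumerate}
No finiteness assumption is made in (1).

\medskip

It follows that for noetherian local rings, First's method reaches every case in which cancellation is true (Corollaries~\ref{CR:algebras} and~\ref{CR:local}). The answer for single forms is not governed by dimension or regularity. Let $k$ be a field of characteristic not $2$. Then:
\begin{enumerate}
\item[(a)] cancellation fails over $k[x,y]_{(x,y)}$, but holds over $k[x]_{(x)}[[y]]$;
\item[(b)] on an irreducible curve, cancellation holds over the semilocal ring of one cusp and finitely many smooth points, but fails at a node and over the semilocal ring of two cusps.
\end{enumerate}

Once $2$ is invertible, all our counterexamples come from two explicit isometries. The obstruction behind them, a sign that can be chosen locally but not globally, is the one exhibited by Keller. The positive results combine First's theorem with a descent argument for modules in the spirit of \cite{LO96,FSW08}, and with weak approximation in the spirit of \cite{BF17}.

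We should state the limits of these results. For single forms, we have no classification beyond noetherian semilocal rings. Moreover, the paper concerns cancellation only. It does not settle the deeper open problem of extending Springer's odd degree theorem to hermitian forms (see \cite{No26}).

\medskip

Section~\ref{section:prelim} fixes terminology and records the results that we quote. Section~\ref{section:isometries} presents the two isometries and shows that cancellation passes to semilocal quotients. Pairs of forms are treated in section~\ref{section:pairs}, and single forms in section~\ref{section:single}.

\section{Preliminaries}
\label{section:prelim}

In this section, we set up the language of systems of forms, relate them to hermitian forms, and recall what is needed about henselian rings. Throughout, $R$ is a commutative ring. Other rings are commutative as well, apart from endomorphism rings and rings with involution.

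\subsection{Systems of Forms}

A \emph{system} over $R$ is a finitely generated projective $R$-module $P$ together with finitely many bilinear forms $b_1,\dots,b_r$ on $P$. An isometry of systems is a module isomorphism respecting every $b_j$. Orthogonal sums are formed componentwise. An \emph{$r$-system} is a system of $r$ \emph{symmetric} forms. A $1$-system is just called a \emph{form}, and a $2$-system is called a \emph{pair}. A system is \emph{free} if $P$ is free.

We say that the systems of a given kind \emph{cancel} if $f\perp h\cong g\perp h$ implies $f\cong g$ for all $f,g,h$ of that kind. If pairs cancel, then so do forms, since one may take $b_2=0$.

\begin{lem}\label{LM:two}
If free forms over $R$ cancel, then $2\in R^\times$.
\end{lem}

\begin{proof}
Let $H$ have basis $x,y$ and Gram matrix $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$, and let $e$ be the basis vector of $\form{1}$. The basis $e+x$, $e-y$, $e+x-y$ shows that $\form{1}\perp H\cong\form{1,1,-1}$. Thus $H\cong\form{1,-1}$. But $H(v,v)\in 2R$ for all $v$.
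\end{proof}

When $2\in R^\times$, we identify a form $b$ on $R^n$ with the quadratic polynomial $b(v,v)$.

\subsection{Adjoint Algebras}

The \emph{adjoint algebra} $A(f)$ of a system $f=(P,b_1,\dots,b_r)$ is the $R$-subalgebra of $\End(P)\times\End(P)^\op$ consisting of all $(\alpha,\alpha')$ such that
\[
b_j(\alpha x,y)=b_j(x,\alpha' y)\quad\text{and}\quad b_j(y,\alpha x)=b_j(\alpha' y,x)\qquad\forall\, j,\ \forall\, x,y\in P\ .
\]
It carries the involution $(\alpha,\alpha')^*=(\alpha',\alpha)$.

A ring is \emph{semiperfect} if it is semilocal and idempotents lift modulo its Jacobson radical. Equivalently, $1$ is a sum of orthogonal idempotents whose corner rings are local. We use the following case of \cite[Cor.~4.10]{Fi15}.

\begin{thm}[First]\label{TH:First}
Unimodular hermitian forms over a semiperfect ring with involution in which $2$ is invertible cancel from orthogonal sums.
\end{thm}

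The next proposition is the reduction of \cite{BF96,BFM14}, in the form that we need.

\begin{prp}\label{PR:transfer}
Assume $2\in R^\times$, and let $f,g,h$ be systems with $f\perp h\cong g\perp h$. If unimodular hermitian forms over $A=A(f\perp h)$ cancel, then $f\cong g$. This applies in particular when $A$ is semiperfect.
\end{prp}

\begin{proof}
Identify $f\perp h$ with $g\perp h$, and let $\pi_1,\pi_2$ be the projections onto the two copies of $h$. Then $p_i=(\pi_i,\pi_i)$ is an idempotent of $A$ with $p_i^*=p_i$. An isometry $\tau$ from the first copy to the second and its inverse $\tau'$, both extended by zero, give $v=(\tau,\tau')\in A$ with $v^*v=p_1$ and $vv^*=p_2$.

Endow the right module $A$ with the hermitian form $(a,a')\mapsto a^*a'$. Then $A=p_iA\perp(1-p_i)A$, and $v$ gives an isometry $p_1A\cong p_2A$. Hence $(1-p_1)A\cong(1-p_2)A$. This means that some $w=(\omega,\omega')\in(1-p_2)A(1-p_1)$ satisfies $w^*w=1-p_1$ and $ww^*=1-p_2$. So $\omega$ maps the module of $f$ bijectively onto that of $g$, and $b_j(\omega x,\omega y)=b_j(x,\omega'\omega y)=b_j(x,y)$ on the former.
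\end{proof}

\subsection{Henselian Rings and Clean Rings}
\label{subsection:henselian}

The facts in the next two paragraphs can be found in \cite{Ra70}. A local ring $(R,\fm)$ is \emph{henselian} if for every monic $F\in R[t]$, every simple root of $F$ in $R/\fm$ lifts to a root in $R$. Equivalently, every finite commutative $R$-algebra is a product of local rings. A local domain is \emph{unibranch} if its integral closure is local. Henselian domains are unibranch.

The henselization $R^h$ is a faithfully flat local $R$-algebra and a direct limit of \'etale $R$-algebras. It is noetherian when $R$ is, and $R^h/IR^h=(R/I)^h$ for every ideal $I\subseteq\fm$. A local domain is unibranch if and only if its henselization is a domain.

\begin{lem}\label{LM:prime}
A local ring $(R,\fm)$ is henselian if $R/\fp$ is henselian for every prime $\fp$.
\end{lem}

\begin{proof}
Suppose that a simple root $\bar\alpha\in R/\fm$ of a monic polynomial $F$ does not lift to $R$. By Zorn's Lemma, there is an ideal $\fp\subseteq\fm$ that is maximal among those modulo which $\bar\alpha$ does not lift. It suffices to show that $\fp$ is prime.

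If it is not, take $x,y\in\fm\setminus\fp$ with $xy\in\fp$. There are lifts $a,a'\in R$ of $\bar\alpha$ with $F(a)\in\fp+xR$ and $F(a')\in\fp+yR$. As $F(a)-F(a')$ is a unit multiple of $a-a'$, we get $a-a'\equiv xr+yr'\pmod\fp$ for some $r,r'\in R$. Put $a''=a-xr$. Then $F(a'')$ lies in $(\fp+xR)\cap(\fp+yR)$, an ideal whose square is contained in $\fp$. Thus $a''-F(a'')/F'(a'')$ is a root of $F$ modulo $\fp$, a contradiction.
\end{proof}

\begin{lem}\label{LM:subalgebra}
Let $(R,\fm)$ be a henselian local ring. Then the adjoint algebra $A$ of any system over $R$ is semiperfect.
\end{lem}

\begin{proof}
Let $\Lambda=\End(P)\times\End(P)^\op$. By the Cayley--Hamilton Theorem, $A$ is integral over $R$ and $A\cap\Lambda^\times=A^\times$. Hence $J=A\cap\fm\Lambda$ lies in $\Jac(A)$. Since $A/J$ is finite-dimensional over $R/\fm$, the ring $A$ is semilocal. If $a\in A$ is idempotent modulo $\Jac(A)$, then its class lifts to an idempotent of $R[a]$, because $R[a]$ is a finite product of local rings.
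\end{proof}

Our definition of clean rings agrees with the usual one \cite{Ni77}. A connected clean ring is local. If $R$ is clean and $\fm$ is a maximal ideal, then
\begin{equation}\label{EQ:stalk}
R_\fm=\varinjlim\, R/(1-e)R\ ,
\end{equation}
where $e$ ranges over the idempotents outside $\fm$. Indeed, given $s\notin\fm$, choose $r$ with $1-rs\in\fm$ and apply the definition to $rs$; this gives an idempotent $e\in sR\setminus\fm$. In particular, $R_\fm$ is a quotient of $R$.

\section{Two Isometries}
\label{section:isometries}

This section contains the constructions from which our counterexamples are built. Throughout, $2\in R^\times$.

\subsection{The Isometries}

The first isometry is attached to the nodal cubic $y^2=b(1-b)^2$.

\begin{lem}\label{LM:node}
Let $b\in R^\times$ and $y\in R$. Put
\[
x=1-b,\qquad d=y^2-bx^2,\qquad h(s,t)=bxs^2+2yst+xt^2\ .
\]
Then $\form{1,-d}\perp h\cong\form{b,-bd}\perp h$. If $d=0$, then also $\form{1}\perp h\cong\form{b}\perp h$.
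\end{lem}

\begin{proof}
Let $w,r,s,t$ be variables, and put $w'=w-xs-b^{-1}yt$. Expanding and using $b+x=1$, one finds
\begin{align}
bw'^2+h(t,w+bs)&=w^2+h(s,t)+b^{-1}dt^2\ ,\label{EQ:node-one}\\
h(s-xr,t+yr)&=h(s,t)+2dsr-xdr^2\ .\label{EQ:node-two}
\end{align}
The substitution $(w,s,t)\mapsto(w',t,w+bs)$ has determinant $-1$, so \eqref{EQ:node-one} settles the case $d=0$. In general, put
\[
r'=r+b^{-1}t,\qquad s'=t-xr,\qquad t'=w+bs+yr\ .
\]
Then \eqref{EQ:node-one} and \eqref{EQ:node-two} give
\[
bw'^2-bdr'^2+h(s',t')=w^2-dr^2+h(s,t)\ .
\]
This substitution is invertible, because $s'+xr'=b^{-1}t$ and $t'-w'=s+yr'$.
\end{proof}

\begin{example}\label{EX:plane}
Let $k$ be a field of characteristic not $2$, let $R=k[x,y]_{(x,y)}$, and put $b=1-x$. The binary forms $\form{1,-d}$ and $\form{b,-bd}$ become isometric after adding the binary form $h$. All three have nonzero determinant.

If $\form{1,-d}$ represented $b$, then $b$ would be a square in the domain $R/dR$. Its square roots in the fraction field are $\pm y/x$. These are not in $R/dR$, since $y/x$ takes the values $1$ and $-1$ on the two branches of the node. Thus $\form{1,-d}\not\cong\form{b,-bd}$.
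\end{example}

The second isometry will be applied to a unit that is $1$ at one point and $-1$ at another.

\begin{lem}\label{LM:swap}
Let $\delta\in R^\times$ and $x_1,\dots,x_n\in R$ be such that $c:=\delta^2-1\in\sum_ix_iR$. In the variables $z,u_1,\dots,u_n$, put
\[
\ell=\sum_ix_iu_i,\qquad p=\frac{z+\ell}{2},\qquad q=\frac{z-\ell}{2},\qquad f=p^2-q^2,\qquad g=p^2-\delta^2q^2\ .
\]
Then $f\perp\form{-c}\cong g\perp\form{-c}$.
\end{lem}

\begin{proof}
Write $c=\sum_ix_ir_i$, let $t$ be a further variable, and put $z'=z+ct$, $u'_i=u_i-r_it$ and $t'=t-q$. The corresponding values of $p$ and $q$ are $p'=p$ and $q'=q+ct$, so
\[
p'^2-q'^2-ct'^2=p^2-\delta^2q^2-c(\delta t)^2\ .
\]
The substitution is invertible because $q'+t'=\delta^2t$.
\end{proof}

\subsection{Passing to Quotients}

Degenerate forms allow one to impose congruences. Consequently, a counterexample over a quotient ring can be lifted.

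\begin{prp}\label{PR:quotient}
Let $I$ be a proper ideal of $R$ such that $R/I$ is semilocal. If free $r$-systems over $R$ cancel, then so do free $r$-systems over $R/I$.
\end{prp}

\begin{proof}
Let $\bar X\in\GL_n(R/I)$ be an isometry $\bar f\perp\bar h\to\bar g\perp\bar h$ of free $r$-systems. After adding a zero system of rank $n$ to $\bar h$, we may replace $\bar X$ by $\bar X\oplus\bar X^{-1}$. This matrix is elementary, so it lifts to an invertible matrix $X$ over $R$. Lift $\bar f,\bar g,\bar h$ to free $r$-systems $f,g,h$. Then $X$ is an isometry modulo a finitely generated ideal $I_0=a_1R+\dots+a_sR\subseteq I$.

For a free $r$-system $e=(P,e_1,\dots,e_r)$, define an $r$-system $\Phi(e)$ on the module $P\oplus\Hom(P,R)^{sr}$ by the quadratic forms
\[
\Phi(e)_j\big(v,(\eta_{ik})_{i,k}\big)=e_j(v,v)+\sum_{i=1}^sa_i\,\eta_{ij}(v)\qquad(1\le j\le r)\ .
\]
The construction respects isometries and orthogonal sums. Moreover, up to isometry, $\Phi(e)$ depends only on $e$ modulo $I_0$. Indeed, adding $\sum_ia_iS_{ij}$ to each $e_j$, with $S_{ij}$ symmetric, amounts to the substitution $\eta_{ij}\mapsto\eta_{ij}+S_{ij}(v,-)$. Therefore $\Phi(f)\perp\Phi(h)\cong\Phi(g)\perp\Phi(h)$, and so $\Phi(f)\cong\Phi(g)$.

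Reducing modulo $I$, we get $\bar f\perp\mathbf 0\cong\bar g\perp\mathbf 0$, where $\mathbf 0$ is a zero system on a free module $Z$. Let $P,Q$ be the modules of $\bar f,\bar g$; they have the same rank. The last isometry gives a surjection $(\alpha,\beta):P\oplus Z\to Q$ with $\bar g_j(\alpha v+\beta z)=\bar f_j(v)$ for all $j,v,z$. There is $\gamma:P\to Z$ such that $\alpha+\beta\gamma$ is invertible. This is clear over a field, and follows over $R/I$ by the Chinese Remainder Theorem. Now $\alpha+\beta\gamma$ is an isometry $\bar f\to\bar g$.
\end{proof}

\section{Pairs of Forms}
\label{section:pairs}

We now characterize the rings over which pairs cancel. The idea is to apply Lemma~\ref{LM:node} over a finite $R$-algebra, and to transfer the resulting forms to $R$.

\subsection{Lemmas}

In the next three lemmas, we assume that \emph{free pairs over $R$ cancel}. In particular, $2\in R^\times$.

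Call an $R$-algebra $C$ \emph{admissible} if it is free of finite rank and there are a linear map $\lambda:C\to R$ and an element $\theta\in C$ such that:
\begin{enumerate}
\item[(i)] the form $(c,c')\mapsto\lambda(cc')$ is unimodular, and
\item[(ii)] every $R$-linear endomorphism of $C$ that commutes with multiplication by $\theta$ is $C$-linear.
\end{enumerate}
For instance, $R[\theta]/(F)$ is admissible when $F$ is monic; take $\lambda$ to be the coefficient of $\theta^{\deg F-1}$.

\begin{lem}\label{LM:square}
Let $C$ be admissible. If $b\in C^\times$ and $y\in C$ satisfy $y^2=b(1-b)^2$, then $b$ is a square in $C$.
\end{lem}

\begin{proof}
To a free form $e$ over $C$, attach the free pair $T(e)=(\lambda\circ e,\lambda\circ\theta e)$ over $R$. By Lemma~\ref{LM:node} and cancellation, $T(\form1)\cong T(\form b)$. So there is an $R$-linear automorphism $\varphi$ of $C$ with
\[
\lambda\big(b\varphi(c)\varphi(c')\big)=\lambda(cc'),\qquad
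\lambda\big(\theta b\varphi(c)\varphi(c')\big)=\lambda(\theta cc')\qquad\forall\,c,c'\in C\ .
\]
Applying the first identity to $\theta c$ and using (i), we get $\varphi(\theta c)=\theta\varphi(c)$. By (ii), $\varphi$ is multiplication by some $u\in C$. The first identity and (i) now give $bu^2=1$.
\end{proof}

\begin{lem}\label{LM:clean}
The ring $R$ is clean.
\end{lem}

\begin{proof}
Let $a\in R$, and put $\xi=1-2a$ and $G=\theta^2-2\xi\theta+1\in R[\theta]$. Consider
\[
C=R[\theta]/\big((\theta-\xi)G\big),\qquad B=R[\theta]/(G)\ ,
\]
and let $\delta\in B^\times$ be the image of $\theta$. In $C$, put
\[
b=\theta^2+G=1+2\theta(\theta-\xi),\qquad y=\theta(1-b)\ .
\]
Then $y^2-b(1-b)^2=-G(1-b)^2=0$. The images of $b$ in $B$ and in $C/(\theta-\xi)=R$ are $\delta^2$ and $1$, so $b$ is a unit. By Lemma~\ref{LM:square}, $b=c^2$ for some $c\in C$. Let $c_1\in B$ and $c_2\in R$ be the images of $c$. Then $\omega=c_1c_2\delta^{-1}\in B$ satisfies $\omega^2=1$.

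Let $\fp$ be a prime of $R$ with $\xi\equiv\pm1\pmod\fp$. Then $G\equiv(\theta\mp1)^2$, so there is a unique prime of $B$ above $\fp$. Modulo this prime, $\delta\equiv\xi$, hence $c_1\equiv c_2$, and hence $\omega\equiv\pm1$. It follows that the idempotent $e=N_{B/R}\big(\frac{1-\omega}2\big)$ of $R$ lies in every prime containing $a$, while $1-e$ lies in every prime containing $1-a$. As $e$ is idempotent, this means $e\in aR$ and $1-e\in(1-a)R$.
\end{proof}

\begin{lem}\label{LM:hensel}
If $(R,\fm)$ is a local domain, then it is henselian.
\end{lem}

\begin{proof}
We may assume that $R$ is not a field. Then $\fm$ and the fraction field $K$ are infinite. Let $F\in R[t]$ be monic with a simple root in $R/\fm$. Put $B=R[t]/(F)$, and let $\fn$ be the maximal ideal of $B$ corresponding to this root.

Choose $\delta\in B$ congruent to $1$ modulo $\fn$ and to $-1$ modulo every other maximal ideal. The norm of $(\delta+\pi)^2-1$ is a monic polynomial in $\pi\in\fm$. So after adding a suitable $\pi$ to $\delta$, we may assume that $\delta^2-1$ is invertible in $B_K=B\otimes_RK$. Put
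\[
C=B[X]/\big((X-1)(X-\delta^2)\big)\ .
\]

We claim that $C$ is admissible over $R$. For (i), compose the top coefficient maps $C\to B\to R$. For (ii), choose $a\in K$ such that $F(t)$ and $F(t-a)$ are coprime. Then
\[
C_K\cong B_K\times B_K\cong K[t]/\big(F(t)F(t-a)\big)\ .
\]
Thus $C_K=K[\theta]$ for some $\theta\in C$. This gives (ii), as $C$ is torsion-free.

Let $b\in C^\times$ be the class of $X$, and put $y=\delta(1-b)$. Then $y^2-b(1-b)^2=(\delta^2-b)(1-b)^2=0$. By Lemma~\ref{LM:square}, $b=c^2$ for some $c\in C$. Let $c_1,c_2\in B$ be the values of $c$ at $X=\delta^2$ and $X=1$. Then
\[
c_1^2=\delta^2,\qquad c_2^2=1,\qquad c_1-c_2\in(\delta^2-1)B\subseteq\Jac(B)\ .
\]
Hence $\omega=c_1c_2\delta^{-1}$ satisfies $\omega^2=1$ and $\omega\equiv\delta$ modulo $\Jac(B)$. So the idempotent $e=\frac{1+\omega}2$ lies in all maximal ideals of $B$ except $\fn$. Since the root is simple, the free $R$-module $eB$ has rank $1$. Therefore $eB\cong R$ as $R$-algebras, and the image of $t$ is the required root of $F$.
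\end{proof}

\subsection{The Cancellation Theorem}

\begin{thm}\label{TH:pairs}
For a commutative ring $R$, the following are equivalent:
\begin{enumerate}
\item[(a)] Finite systems of bilinear forms over $R$ cancel.
\item[(b)] Free pairs of symmetric bilinear forms over $R$ cancel.
\item[(c)] $2\in R^\times$, $R$ is clean, and $R_\fm$ is henselian for every maximal ideal $\fm$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (a)$\Rightarrow$(b) is clear.

Assume (b). By Lemmas~\ref{LM:two} and~\ref{LM:clean}, $2\in R^\times$ and $R$ is clean. Let $\fp$ be a prime of $R_\fm$. By \eqref{EQ:stalk}, the local domain $R_\fm/\fp$ is a quotient of $R$. Free pairs over it cancel by Proposition~\ref{PR:quotient}, so it is henselian by Lemma~\ref{LM:hensel}. Now (c) follows from Lemma~\ref{LM:prime}.

Assume (c), and let $f\perp h\cong g\perp h$. By Lemma~\ref{LM:subalgebra} and Proposition~\ref{PR:transfer}, $f\cong g$ over every $R_\fm$. Systems are given by finitely many data, so by \eqref{EQ:stalk}, $f\cong g$ over $R/(1-e)R$ for some idempotent $e\notin\fm$. Finitely many of these idempotents generate the unit ideal. Refining them to orthogonal idempotents, we write $R$ as a finite product of rings over each of which $f\cong g$.
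\end{proof}

\subsection{Applications}

Theorem~\ref{TH:pairs} shows, for instance, that pairs of forms do not cancel over $\mathbb Z_{(p)}$, although for odd $p$ single forms do. It also gives a converse to Theorem~\ref{TH:First} for algebras.

\begin{cor}\label{CR:algebras}
Let $R$ be noetherian with $2\in R^\times$. The following are equivalent:
\begin{enumerate}
\item[(a)] Unimodular hermitian forms cancel over every module-finite $R$-algebra with $R$-linear involution.
\item[(b)] $R$ is a finite product of henselian local rings.
\end{enumerate}
\end{cor}

\begin{proof}
Under (b), module-finite algebras are semiperfect, by the argument of Lemma~\ref{LM:subalgebra}. So (a) holds by Theorem~\ref{TH:First}. Under (a), all systems cancel by Proposition~\ref{PR:transfer}, because adjoint algebras are module-finite. Apply Theorem~\ref{TH:pairs}, noting that a noetherian clean ring is a finite product of local rings.
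\end{proof}

\section{Single Forms}
\label{section:single}

We turn to cancellation of single forms. It suffices to treat connected rings. Over a connected semilocal ring, all forms are free.

\begin{thm}\label{TH:single}
Let $R$ be a connected noetherian semilocal ring. Symmetric bilinear forms over $R$ cancel if and only if the following hold:
\begin{enumerate}
\item[(1)] $2\in R^\times$.
\item[(2)] For every maximal ideal $\fm$ and every prime $\fp\subseteq\fm$, either $R_\fm/\fp R_\fm$ is henselian, or it is unibranch and $R_\fp$ is a principal ideal ring.
\item[(3)] There is at most one maximal ideal $\fm$ such that $R_\fm$ is not a discrete valuation ring.
\end{enumerate}
\end{thm}

Let $\Gamma$ be the graph whose vertices are the maximal ideals and the minimal primes of $R$, with an edge for each strict inclusion. It is connected. If $R_\fm$ is a discrete valuation ring, then $\fm$ has exactly one neighbor in $\Gamma$.

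\subsection{Necessity}

In this subsection, $R$ is a connected noetherian semilocal ring over which forms cancel. Condition (1) holds by Lemma~\ref{LM:two}. The next two lemmas give (2), and the third gives (3).

\begin{lem}\label{LM:thick}
If $R_\fp$ is not a principal ideal ring, then $R/\fp$ is a henselian local ring.
\end{lem}

\begin{proof}
Choose $x,y\in\fp$ that are linearly independent in $\fp R_\fp/\fp^2R_\fp$, and put $R'=R/\fp^2$ and $S=R/\fp$. The rule $(F_1,F_2)\mapsto xF_1+yF_2$ defines an injection from pairs of symmetric $n\times n$ matrices over $S$ to symmetric $n\times n$ matrices over $R'$. It commutes with the action of $\GL_n(R')$, which acts on the source through $\GL_n(S)$. As $R'$ is semilocal, $\GL_n(R')\to\GL_n(S)$ is onto. Hence two pairs over $S$ are isometric if and only if the corresponding forms over $R'$ are.

Free forms over $R'$ cancel by Proposition~\ref{PR:quotient}, so free pairs over $S$ cancel. By Theorem~\ref{TH:pairs}, the domain $S$ is clean, hence local, and it is henselian.
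\end{proof}

\begin{lem}\label{LM:unibranch}
For every prime $\fp$, the domain $C=R/\fp$ is unibranch at each of its maximal ideals.
\end{lem}

\begin{proof}
Otherwise, there is a finite birational extension $C\subseteq B$ with two maximal ideals $\fn_1\neq\fn_2$ above the same maximal ideal $\fm$ of $C$. Let $\fc$ be the conductor. Then $\fc\subseteq\fm$.

If a prime $\fq$ of $C$ contains $\fc$, then $C_\fq$ is not integrally closed, so it is not a principal ideal ring. By Lemma~\ref{LM:thick}, $C/\fq$ is a henselian local ring. In particular, each minimal prime of $C/\fc$ lies in just one maximal ideal, so $C/\fc$ is a product of local rings. These are henselian by Lemma~\ref{LM:prime}. Therefore $B/\fc$ is a product of local rings.

Since $B$ is semilocal, there is $\xi\in B^\times$ whose image is $1$ in the factor of $B/\fc$ belonging to $\fn_1$, and $-1$ in all other factors. Then $b=\xi^2\in1+\fc$ is a unit of $C$, and $y=\xi(1-b)\in\fc$ satisfies $y^2=b(1-b)^2$. By Lemma~\ref{LM:node} and Proposition~\ref{PR:quotient}, $\form1\cong\form b$ over $C$. So $b$ is a square in $C$, and as $B$ is a domain, $\xi\in C$. But then $\xi-1\in\fn_1\cap C\subseteq\fn_2$, while also $\xi+1\in\fn_2$. This contradicts $2\in R^\times$.
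\end{proof}

\begin{lem}
Condition {\rm(3)} holds.
\end{lem}

\begin{proof}
Suppose not, and consider a shortest path in $\Gamma$ joining two maximal ideals at which $R$ is not a discrete valuation ring. It yields a prime $\fp$ contained in two such maximal ideals $\fm_1\neq\fm_2$. The rings $R_{\fm_j}$ have positive dimension, so $\dim\fm_j/\fm_j^2\geq2$.

Let $x_1,\dots,x_n$ generate $\fm_1\cap\fm_2$, and choose $\delta\in R^\times$ with $\delta\equiv1\pmod{\fm_1^2}$ and $\delta\equiv-1\pmod{\fm_2^2}$. In the notation of Lemma~\ref{LM:swap}, cancellation gives $g=f\circ X$ for some invertible $X$. Since $f=z\ell$, this reads
\[
g=z'\ell',\qquad z'=z\circ X=a_0z+\sum_ia_iu_i,\qquad \ell'=\ell\circ X\ .
\]

Let $\fm$ be $\fm_1$ or $\fm_2$. The coefficients of $\ell$ and $\ell'$ lie in $\fm$, and $z'\ell'\equiv z\ell\pmod{\fm^2}$ because $\delta^2\equiv1$. Expand $\ell$ and $\ell'$ in a basis of $\fm/\fm^2$. As the $x_i$ span $\fm/\fm^2$, the components $\ell^{(1)},\ell^{(2)},\dots$ of $\ell$ are linearly independent linear forms over $R/\fm$. The reduction of $z'$ divides both $z\ell^{(1)}$ and $z\ell^{(2)}$, so it is a nonzero multiple of $z$. Thus
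\begin{equation}\label{EQ:coefficients}
a_0\notin\fm_1\cup\fm_2,\qquad a_1,\dots,a_n\in\fm_1\cap\fm_2\ .
\end{equation}

Next, $4g=\ell_+\ell_-$, where $\ell_\pm=(1\pm\delta)z+(1\mp\delta)\ell$. Both factors are nonzero modulo $\fp$. So over the fraction field of $R/\fp$, the linear form $z'$ is proportional to $\ell_+$ or to $\ell_-$. Replacing $\delta$ by $-\delta$ and interchanging $\fm_1,\fm_2$ if necessary, we may assume it is $\ell_+$. Then
\[
a_0(1-\delta)x_i\equiv(1+\delta)a_i\pmod\fp\qquad(1\le i\le n)\ .
\]
By \eqref{EQ:coefficients}, $a_0(1-\delta)$ is a unit at $\fm_2$, and the right hand side lies in $\fm_2^2$. Hence the maximal ideal of $(R/\fp)_{\fm_2}$ equals its square, and so it is zero. Thus $\fm_2=\fp\subseteq\fm_1$, which is absurd.
\end{proof}

\subsection{Sufficiency for Local Rings}

Here, $(R,\fm)$ is a noetherian local ring satisfying (2), and $R'=R^h$. An $R'$-module is \emph{extended} if it is isomorphic to $N\otimes_RR'$ for a finitely generated $R$-module $N$. For earlier work on extended modules, see \cite{LO96} and \cite{FSW08}; Step~1 below is a variant of an argument in the latter.

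Every $R/\fp$ is unibranch, so $\fp R'$ is prime. Since $R'$ is a direct limit of \'etale $R$-algebras, $\fp R'$ is the only prime above $\fp$. We may therefore identify $\Spec R'$ with $\Spec R$, and $R'_\fp=R'\otimes_RR_\fp$ is local with maximal ideal $\fp R'_\fp$. Put
\[
\Sigma=\{\fp\in\Spec R\,:\,R/\fp\text{ is not henselian}\}\ .
\]
A prime contained in a member of $\Sigma$ belongs to $\Sigma$. For $\fp\in\Sigma$, the rings $R_\fp$ and $R'_\fp$ are principal ideal rings, so they are artinian or discrete valuation rings.

\begin{lem}\label{LM:extended}
Every finitely generated $R'$-module $M$ is extended.
\end{lem}

\begin{proof}
\Step{1} \emph{If there is a map $\psi:M\to N\otimes_RR'$ to an extended module that is bijective at every prime of $\Sigma$, then $M$ is extended.}

The kernel $K$ and the cokernel $Q$ of $\psi$ are killed by a product $J$ of primes outside $\Sigma$, which we take to be nonempty. By Lemma~\ref{LM:prime}, $R/J$ is henselian, so $R'/JR'=R/J$. Hence $K$ and $Q$ are finitely generated over $R$, with $K\otimes_RR'=K$ and $Q\otimes_RR'=Q$. By flatness, the image of $\psi$ is $N_1\otimes_RR'$, where $N_1=\ker(N\to Q)$. Moreover,
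\[
\Ext^1_{R'}(N_1\otimes_RR',K)=\Ext^1_R(N_1,K)\otimes_RR'=\Ext^1_R(N_1,K)\ .
\]
So the extension $M$ of $N_1\otimes_RR'$ by $K$ comes from $R$.

\Step{2} \emph{Call $M$ small if no two distinct primes of $\Sigma\cap\Supp M$ are comparable. Small modules are extended.}

The primes of $\Sigma\cap\Supp M$ are minimal in $\Supp M$, so there are finitely many of them, say $\fp_1,\dots,\fp_k$. Each $M_{\fp_j}$ has finite length over the principal ideal ring $R'_{\fp_j}$. So it is isomorphic to $(N_j\otimes_RR')_{\fp_j}$, where $N_j$ is a finite direct sum of modules $R/\fp_j^m$. Note that $\Sigma\cap\Supp N_j=\{\fp_j\}$. Clearing denominators gives maps $M\to N_j\otimes_RR'$ that are bijective at $\fp_j$. Apply Step~1 to their sum.

\Step{3} \emph{The general case.}

Let $\fq_1,\dots,\fq_l$ be the minimal primes of $R$ that are strictly contained in a member of $\Sigma$. Each $R_{\fq_i}$ is a field, and a module is small if it vanishes at all the $\fq_i$. Let $M_i$ be the image of $M$ in $M_{\fq_i}$. It is a torsion-free module over the domain $R'/\fq_iR'$, so there is an exact sequence
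\[
0\to M_i\to(R'/\fq_iR')^r\to Q\to0
\]
with $Q$ small. By Step~2, $Q\cong Q_0\otimes_RR'$ for some $R$-module $Q_0$. This module is killed by $\fq_i$ and generated by $r$ elements, so there is a surjection $(R/\fq_i)^r\to Q_0$. Over a local ring, two surjections from a finitely generated free module onto the same module differ by an automorphism. Hence $M_i$ is extended.

The module $T=\ker(M\to\bigoplus_iM_i)$ is small. For every $\fp\in\Sigma$, the sequence
\[
0\to T_\fp\to M_\fp\to\bigoplus_i(M_i)_\fp\to0
\]
is split exact. Indeed, if $R_\fp$ is a discrete valuation ring, then $T_\fp$ is the torsion submodule and the last term is the quotient by it. If $R_\fp$ is artinian, then one of the outer terms is zero.

Let $\fp_j$ and $N_j$ be attached to $T$ as in Step~2. By the splitting, there are maps $M\to N_j\otimes_RR'$ whose restrictions to $T$ are bijective at $\fp_j$. The resulting map $M\to\bigoplus_iM_i\oplus\bigoplus_j(N_j\otimes_RR')$ is bijective at every prime of $\Sigma$, so Step~1 applies.
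\end{proof}

\begin{prp}\label{PR:local}
The adjoint algebra of every form over $R$ is semiperfect. In particular, if $2\in R^\times$, then forms over $R$ cancel.
\end{prp}

\begin{proof}
Let $N$ be a finitely generated $R$-module. Since $R'$ is henselian, $N\otimes_RR'$ is a direct sum of modules with local endomorphism rings. By Lemma~\ref{LM:extended}, these have the form $N_j\otimes_RR'$. For finitely generated $R$-modules $U$ and $V$, we have
\[
\Hom_{R'}(U\otimes_RR',V\otimes_RR')\otimes_RR/\fm=\Hom_R(U,V)\otimes_RR/\fm\ .
\]
By Nakayama's Lemma and faithful flatness, it follows that $N\cong\bigoplus_jN_j$ and that every $\End_R(N_j)$ is local.

Now let $f$ be a form on $P$. Then $A(f)$ is the endomorphism ring of the two-term complex $P\to\Hom(P,R)$ defined by $f$. Let $N$ be its cokernel. The complex is a direct sum of minimal presentations of the $N_j$ and of copies of $R\xrightarrow{1}R$ and $R\to0$. An endomorphism of a minimal presentation is invertible as soon as it is invertible on the cokernel. So every summand has a local endomorphism ring, and $A(f)$ is semiperfect. The last assertion follows from Proposition~\ref{PR:transfer}.
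\end{proof}

\subsection{Sufficiency for Semilocal Rings}

When $R$ is not local, adjoint algebras need not be semiperfect. We patch local isometries by means of the Cayley transform.

\begin{proof}[End of the proof of Theorem~\ref{TH:single}]
Assume (1)--(3). Let $\fm_0,\dots,\fm_s$ be the maximal ideals, put $R_j=R_{\fm_j}$, and order them so that $R_1,\dots,R_s$ are discrete valuation rings. For $j\geq1$, let $K_j$ be the fraction field of $R_j$, with the valuation topology, and let $\fp_j$ be the minimal prime contained in $\fm_j$. Since $\Gamma$ is connected, $\fp_j\subseteq\fm_0$. So there are maps $R_0\to K_j$, and the sequence
\begin{equation}\label{EQ:patch}
0\to R\to R_0\oplus\bigoplus_{j\geq1}R_j\to\bigoplus_{j\geq1}K_j
\end{equation}
is exact, where the last map takes differences. This is checked by localizing at each maximal ideal.

Suppose $f\perp h\cong g\perp h$, and let $F,G$ be $n\times n$ Gram matrices of $f,g$. By Proposition~\ref{PR:local}, for $0\le j\le s$ there is $\varphi_j\in\GL_n(R_j)$ with $\varphi_j^{\mathrm T}G\varphi_j=F$. For $j\geq1$, the matrix $\psi_j=\varphi_0^{-1}\varphi_j$ is an isometry of $f$ over $K_j$.

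\Step{1} \emph{We may assume that $1+\psi_j$ is invertible.}

The form $f$ has an orthogonal basis over $R_j$. In this basis, the $2^n$ diagonal matrices $\varepsilon$ with entries $\pm1$ are isometries of $f$. By multilinearity of the determinant,
\[
\sum_\varepsilon\det(1+\psi_j\varepsilon)=2^n\neq0\ .
\]
So we may replace $\varphi_j$ by a suitable $\varphi_j\varepsilon$.

\Step{2} \emph{Approximation.}

Let $\fg=\{Y\in\mathrm M_n(R):Y^{\mathrm T}F+FY=0\}$. The formation of $\fg$ commutes with localization. The involutive transformation $Y\mapsto(1-Y)(1+Y)^{-1}$ interchanges the equations $Y^{\mathrm T}F+FY=0$ and $Y^{\mathrm T}FY=F$ wherever it is defined. In particular,
\[
Y_j:=(1-\psi_j)(1+\psi_j)^{-1}\in\fg\otimes_RK_j\ .
\]
By prime avoidance, there is $a\in\fm_1\cap\dots\cap\fm_s$ lying outside $\fm_0$ and all the $\fp_j$. Then $a\in R_0^\times$ and $K_j=R_j[a^{-1}]$. By the Chinese Remainder Theorem, $\fm_0$ has dense image in $\prod_{j\geq1}R_j$. Hence $\fm_0R_0$ has dense image in $\prod_{j\geq1}K_j$.

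We can therefore choose $Y\in\fm_0(\fg\otimes_RR_0)$ as close as we like to all the $Y_j$. Then $\gamma=(1-Y)(1+Y)^{-1}$ is an isometry of $f$ over $R_0$ that is close to $\psi_j$ over $K_j$. So $\varphi_0\gamma$ is close to $\varphi_j$, and we may assume it lies in the open subset $\GL_n(R_j)$ for every $j\geq1$. By \eqref{EQ:patch}, $\varphi_0\gamma$ comes from $\GL_n(R)$ and is an isometry $f\to g$.
\end{proof}

\subsection{Applications}

In the local case, the hypothesis under which Theorem~\ref{TH:First} applies is exactly the right one.

\begin{cor}\label{CR:local}
Let $R$ be a noetherian local ring with $2\in R^\times$. Forms over $R$ cancel if and only if all their adjoint algebras are semiperfect.
\end{cor}

\begin{proof}
Combine Theorem~\ref{TH:single} with Propositions~\ref{PR:local} and~\ref{PR:transfer}.
\end{proof}

For reduced curves, the criterion becomes purely geometric.

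\begin{cor}\label{CR:curves}
Let $R$ be a reduced connected noetherian semilocal ring of dimension one with $2\in R^\times$. Forms over $R$ cancel if and only if $R$ has at most one singular point and every irreducible component of $\Spec R$ is unibranch at each of its closed points.
\end{cor}

\begin{proof}
For every prime $\fp$, either $R/\fp$ or $R_\fp$ is a field. So condition (2) only says that the components are unibranch.
\end{proof}

\begin{remark}
If $R$ is a semilocal domain that is not local, then already $A(\form1)\cong R$ fails to be semiperfect. Thus Corollary~\ref{CR:local} does not extend to semilocal rings. For regular $R$, the positive part of Corollary~\ref{CR:curves} is contained in \cite{BF17}. The corollary shows that one unibranch singularity may be allowed, and that two may not.
\end{remark}

\begin{example}
Let $k$ be a field of characteristic not $2$, and let $R=k[x]_{(x)}[[y]]$. This is a regular local ring of dimension two. For $\fp=0$ and $\fp=yR$, the ring $R/\fp$ is regular and $R_\fp$ is a principal ideal ring. Every other prime quotient is complete, since it is $y$-adically complete and artinian modulo $y$. So forms over $R$ cancel, in contrast with Example~\ref{EX:plane}. However, $R/yR$ is not henselian. By Theorem~\ref{TH:pairs}, pairs of forms over $R$ do not cancel.
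\end{example}

\end{document}
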